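\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\def\la{\lambda}
\def\de{\delta}
\def\si{\sigma}
\def\al{\alpha}
\def\ga{\gamma}
\def\La{\Lambda}
\def\hG{\widehat G}

\begin{document}

\title[P-recursive sequences modulo prime powers]{A polylogarithmic-time
method for determining P-recursive sequences modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $N$-th term of a solution of a linear recurrence with
polynomial coefficients can be computed modulo $p^k$ in time polynomial in
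$p$, $k$ and $\log N$, provided that the powers of $p$ in the denominators of
the solutions grow subexponentially. The sequence need not be automatic. The
method rests on a theorem about arbitrary recurrences: their $p$-adic growth
rate is rational, and it is never exceeded by more than a logarithmic term.
Integer solutions of the remaining recurrences are treated under a regularity
hypothesis, which we remove for three-term recurrences whose consecutive terms
share no exponentially large power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Kummer and Lucas on binomial coefficients are the model for a
large body of work on combinatorial sequences modulo prime powers. They give
the residue of a term directly from the base-$p$ digits of its index, without
reference to the preceding terms. Granville \cite{Gran} carried this over to
higher powers of $p$: a binomial coefficient with entries at most $N$ can be
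reduced modulo $p^k$ in time polynomial in $p$, $k$ and $\log N$.

One would like to do the same for a sequence of which nothing is known except
a linear recurrence with polynomial coefficients, that is, for a
\emph{P-recursive} sequence. Kauers, Krattenthaler and M\"uller \cite{KKM}
proposed a method for recursively defined sequences which looks for a
polynomial in $\sum_n z^{2^n}$ congruent to the generating function modulo
$2^k$. When such a polynomial exists, coefficients can be extracted from it
quickly. Finite automata give fast algorithms for algebraic series, diagonals
and constant terms \cite{DeLi,RoYa,RoZe,BoCD,Beuk}; see \cite{Shve} for recent
size bounds. Reductions modulo $p$ are also automatic in the presence of a
strong Frobenius structure \cite{Varg}, and there are special algorithms for
hypergeometric series \cite{CaFu}.

Beyond recurrences of order one, these methods require the reduced sequence to
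be $p$-automatic. This does not follow from a recurrence. It is open for
globally bounded D-finite series, where it would follow from a conjecture of
Christol \cite{Chri}. It fails for the coefficients of $\exp(\arctan x)$
\cite{CaFV}, and it fails for some sequences of integers (see
Section~\ref{sec:ex}). The general algorithms are far slower. Binary splitting
takes time quasi-linear in $N$. The baby-step giant-step method
\cite{ChCh,BoGS} takes about $\sqrt N$ ring operations, but if the leading
coefficient of the recurrence has a root in $\Z_p$, it has to carry a number of
$p$-adic digits proportional to $N$.

In this paper we give a method that works from the recurrence alone. We write
a recurrence of order $r$ as a system
\begin{equation}\label{eq:sys}
c(n)\,u_{n+1}=B(n)\,u_n,\qquad n\ge0,
\end{equation}
where $B(t)$ is an $r\times r$ matrix over $\Z[t]$ and $c(t)\in\Z[t]$. We
assume throughout that $B$ and $c$ have degree at most $d$, where $d\ge1$, and
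that $c(n)\det B(n)\ne0$ for all integers $n\ge0$. A scalar recurrence takes
this form, with $u_n=(a_n,\dots,a_{n+r-1})^t$, once finitely many initial terms
have been discarded. Let $v$ denote the $p$-adic valuation; for a vector or a
matrix it is the least valuation of an entry. We call the system \emph{tame at
$p$} if all its rational solutions satisfy $v(u_n)\ge-o(n)$. Ap\'ery's
recurrence, for example, is tame at every prime. Our main result
(Theorem~\ref{thm:alg} and Corollary~\ref{cor:tame}) implies the following:
\emph{there is one algorithm which, for every system tame at $p$, computes
$u_N$ modulo $p^k$ in time polynomial in $p$, $k$, $\log N$ and the size of the
system and of $u_0$.} For an arbitrary system, the same algorithm computes the
leading $p$-adic digits of the fundamental matrix, measured from its growth
rate. To our knowledge, no running time of the form $N^{o(1)}$ was previously
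available for either problem.

The algorithm itself is short. Starting from $G_0=B$, one iterates
\begin{equation}\label{eq:iter}
G_{j+1}(t)=G_j(pt+p-1)\cdots G_j(pt+1)\,G_j(pt),
\end{equation}
removes the common power of $p$ at each step, and keeps only a fixed number of
$p$-adic digits. For scalars this is a familiar way of computing factorials
modulo prime powers. For matrices the difficulty is cancellation: a product of
matrices that are non-zero modulo $p$ can be divisible by a high power of $p$,
and the obvious estimates allow a loss of about $p^j$ digits in step $j$. We
prove that the loss is only $O(j)$.

The paper is arranged as follows. Section~\ref{sec:prel} collects three lemmas
on valuations. In Section~\ref{sec:prod} we use them to determine the Gau\ss{}
valuations of the products $B(t+h-1)\cdots B(t)$ on all discs of $\Z_p$, with an
explicit error term. Section~\ref{sec:rate} deduces that every system has a
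rational $p$-adic growth rate (Theorem~\ref{thm:rate}). This extends Legendre's
estimate $v(n!)=n/(p-1)+O(\log n)$, and the results of \cite{AmMM} on
first-order recurrences, to arbitrary order in one-sided form. It may be viewed
as an analogue for recurrences of the bounds of Dwork and Robba \cite{DwRo},
with no hypothesis on singularities. The method is presented in
Section~\ref{sec:method} and illustrated in Section~\ref{sec:ex}.

An integer sequence can satisfy a recurrence that is not tame. In
Section~\ref{sec:var} we adapt the method to this case, assuming that the
elementary divisors of the fundamental matrix grow regularly
(Theorem~\ref{thm:reg}). For three-term recurrences it suffices that the power
of $p$ dividing $\gcd(a_n,a_{n+1})$ is subexponential
(Corollary~\ref{cor:three}). We have not been able to remove the regularity
hypothesis in general, so that a polylogarithmic algorithm for \emph{all}
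P-recursive integer sequences remains conditional. The hypothesis is discussed
in Section~\ref{sec:last}.

\section{Gau\ss{} valuations}\label{sec:prel}

Let $P(t)=\sum_iC_it^i$ be a non-zero polynomial whose coefficients are
matrices over $\Q_p$. We put $w(P)=\min_iv(C_i)$, and we let $z(P)$ be the
largest $i$ with $v(C_i)=w(P)$. Thus $z(P)$ is the degree of the reduction of
$p^{-w(P)}P$ modulo $p$. Neither quantity changes when $t$ is translated by an
element of $\Z_p$. We have $w(PQ)\ge w(P)+w(Q)$, with equality for scalars, and
so $w$ extends to a valuation of $\Q_p(t)$. For $b\in\Z_p$ and $j\ge0$ we write
\[
w_{b,j}(P)=w\big(P(b+p^jt)\big),\qquad z_{b,j}(P)=z\big(P(b+p^jt)\big).
\]
These numbers depend only on $b$ modulo $p^j$, and for polynomials we have
$w_{b,j}(P)\le w_{b,j+1}(P)\le v(P(b))$.

Our first lemma limits the increase of $w_{b,j}(P)$ with $j$.

\begin{lemma}\label{lem:zeros}
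We have $z_{b,j+1}(P)\le w_{b,j+1}(P)-w_{b,j}(P)$. Moreover, the sums
\[
Z_j=\sum_{0\le b<p^j}z_{b,j}(P),\qquad
S_j=\sum_{0\le b<p^{j+1}}\big(w_{b,j+1}(P)-w_{b,j}(P)\big)
\]
satisfy $\deg P\ge Z_0\ge S_0\ge Z_1\ge S_1\ge\dots\ge0$.
\end{lemma}

\begin{proof}
Let $w(Q)=0$, and put $Q_i(t)=Q(i+pt)$ for $0\le i<p$. The coefficient of $t^l$
in $Q_i$ is divisible by $p^l$, whence $z(Q_i)\le w(Q_i)$. Choose an entry $q$
of $Q$ with non-zero reduction $\bar q$, and let $m_i$ be the multiplicity of
$i$ as a root of $\bar q$. The coefficient of $t^{m_i}$ in $q(i+pt)$ has
valuation $m_i$. Therefore
\[
\sum_iw(Q_i)\le\sum_im_i\le\deg\bar q\le z(Q).
\]
The lemma follows on taking $Q(t)=p^{-w_{b,j}(P)}P(b+p^jt)$ and summing over
$b$.
\end{proof}

The second lemma says that $P$ can be small only near $z(P)$ points.

\begin{lemma}\label{lem:points}
Let $z=z(P)$, and let $\tau_0,\dots,\tau_z\in\Z_p$ satisfy
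$v(\tau_i-\tau_l)\le\xi$ for $i\ne l$. Then $v(P(\tau_i))\le w(P)+z\xi$ for
some $i$.
\end{lemma}

\begin{proof}
We may assume that $w(P)=0$. With $h_m$ the complete homogeneous symmetric
polynomial of degree $m$, the divided difference of $P$ is
\[
\sum_{i=0}^z\frac{P(\tau_i)}{\prod_{l\ne i}(\tau_i-\tau_l)}
=\sum_{m\ge z}C_m\,h_{m-z}(\tau_0,\dots,\tau_z)\equiv C_z\not\equiv0\pmod p.
\]
Hence some summand on the left has valuation at most $0$.
\end{proof}

The third lemma replaces the Cayley--Hamilton theorem for semilinear maps. It
belongs to the standard theory of Newton polygons of difference modules (cf.\
\cite[Ch.~14]{Kedl}); we prove it in the form that we need.

\begin{lemma}\label{lem:skew}
Let $F$ be a field with a valuation $w\colon F^\times\to\Z$, let $\varphi$ be an
automorphism of $F$ preserving $w$, and let $M\in GL_r(F)$. Define
$\Psi y=\varphi(y)M$ for row vectors $y\in F^r$, and write
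$\Psi^iy=\varphi^i(y)M_i$. Then $\ell=\lim_iw(M_i)/i$ exists, and
\[
w(M_i)\le i\ell,\qquad r\ell\le w(\det M),\qquad r!\,\ell\in\Z.
\]
Furthermore, for all $y\neq0$ and $i\ge0$,
\begin{equation}\label{eq:CH}
w(\Psi^iy)-i\ell\ge\min_{0\le l<r}\big(w(\Psi^ly)-l\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $M_{i+i'}=\varphi^i(M_{i'})M_i$, the sequence $w(M_i)$ is superadditive.
Also $r\,w(M_i)\le w(\det M_i)=i\,w(\det M)$. Fekete's lemma gives the
existence of $\ell$ and the first two assertions.

Let $\Psi^\rho y=\sum_{l<\rho}\ga_l\Psi^ly$ be the first linear dependence among
$y,\Psi y,\dots$, so that $\rho\le r$. As $\Psi$ is injective, the $\ga_l$ are
not all zero. Put $\ell(y)=\min_lw(\ga_l)/(\rho-l)$. For all $i\ge0$ we have
\begin{equation}\label{eq:dep}
\Psi^{i+\rho}y=\sum_{l<\rho}\varphi^i(\ga_l)\,\Psi^{i+l}y.
\end{equation}
By induction on $i$, this gives \eqref{eq:CH} with $\ell$ replaced by any number
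not exceeding $\ell(y)$.

On the span of $y,\dots,\Psi^{\rho-1}y$ define
$w'(\sum_lx_l\Psi^ly)=\min_l(w(x_l)+l\ell(y))$. This differs from $w$ by a
bounded amount. The numbers $g_i=w'(\Psi^iy)-i\ell(y)$ vanish for $i<\rho$, and
they are all non-negative by \eqref{eq:dep}. Let $l_0$ be the least $l$ with
$w(\ga_l)=(\rho-l)\ell(y)$, and suppose that $g_{i+l_0}=0$. Then $w'$ takes the
value $(i+\rho)\ell(y)$ on the term $l=l_0$ of \eqref{eq:dep}, and larger values
on the terms with $l<l_0$. Hence $g_{i+l}=0$ for some $l$ with $l_0<l\le\rho$.
Starting from $g_{l_0}=0$, we see that $g_i=0$ infinitely often. Consequently
$\liminf_iw(\Psi^iy)/i=\ell(y)$.

Since $w(\Psi^iy)\ge w(y)+w(M_i)$, it follows that $\ell(y)\ge\ell$, which
proves \eqref{eq:CH}. Finally, the rows of $M_i$ are the vectors $\Psi^ie$, with
$e$ a unit vector. So $\ell$ is the least of the numbers $\ell(e)$, and
$r!\,\ell\in\Z$.
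\end{proof}

\section{Products of polynomial matrices}\label{sec:prod}

In this section $B(t)$ is any $r\times r$ matrix over $\Z_p[t]$ of degree at
most $d$ with $\det B\ne0$. We write
\[
B_h(t)=B(t+h-1)\cdots B(t+1)B(t),
\]
so that $B_0$ is the identity and $B_{h+h'}(t)=B_{h'}(t+h)B_h(t)$. The following
estimate is the basis of all our results.

\begin{proposition}\label{prop:main}
There are numbers $\la_0,\la_1,\dots\ge0$, with a rational limit $\la=\la(B)$,
which satisfy
\begin{equation}\label{eq:incr}
0\le\la_{j+1}-\la_j\le d\,p^{-j-1}
\end{equation}
and have the following property. Put $\de_j=w(\det B)+rdj$. Then, for all
$b\in\Z_p$ and $h,j\ge0$,
\begin{equation}\label{eq:main}
\vert w_{b,j}(B_h)-\la_jh\vert\le\de_j.
\end{equation}
If $p^j$ divides $h$, then $w_{b,j}(B_h)\le\la_jh$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:skew} to $F=\Q_p(t)$ with the valuation $w_{b,j}$, the
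automorphism $t\mapsto t+p^j$, and the matrix $M=B_{p^j}$. Then $M_i=B_{ip^j}$.
Denote the resulting number $\ell$ by $p^j\la_{b,j}$. For $h$ divisible by
$p^j$, the identity $B_h(t+1)=B(t+h)B_h(t)B(t)^{-1}$ gives
\[
w_{b+1,j}(B_h)\ge w_{b,j}(B_h)+w_{b,j}(B)+w_{b,j}(B^{-1}).
\]
Hence $\la_{b+1,j}\ge\la_{b,j}$. By periodicity in $b$, the number
$\la_j=\la_{b,j}$ does not depend on $b$. It is non-negative because $B$ is
integral, and the last assertion of the proposition is part of
Lemma~\ref{lem:skew}.

Next we apply Lemma~\ref{lem:zeros} to $P=B_h$, divide by $h$, and let $h$ tend
to infinity through the powers of $p$. The quotient $S_j/h$ tends to
$\varepsilon_j=p^{j+1}(\la_{j+1}-\la_j)$. Since $\deg B_h\le dh$, we obtain
\[
d\ge\varepsilon_0\ge\varepsilon_1\ge\dots\ge0,
\]
and in particular \eqref{eq:incr}. All the numbers $r!\,p^j\la_j$ are integers,
and therefore so are the numbers $r!\,\varepsilon_j$. Hence $\varepsilon_j$ is
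eventually constant, and $\la=\la_0+\sum_j\varepsilon_jp^{-j-1}$ is rational.

We turn to the lower bound in \eqref{eq:main}. Write $h=h_0+ip^j$ with
$0\le h_0<p^j$. If $y$ is a row of $B_{h_0}$, then $\Psi^ly$ is the
corresponding row of $B_{h_0+lp^j}$. So \eqref{eq:CH} yields
\begin{equation}\label{eq:short}
w_{b,j}(B_h)-\la_jh\ge\min_{0\le h'<rp^j}\big(w_{b,j}(B_{h'})-\la_jh'\big).
\end{equation}
For $j=0$ the right-hand side is at least $-r\la_0\ge-w(\det B)=-\de_0$. Suppose
that the lower bound holds for $j$, and let $h'<rp^{j+1}$. By \eqref{eq:incr},
\[
w_{b,j+1}(B_{h'})-\la_{j+1}h'\ge w_{b,j}(B_{h'})-\la_jh'-rd\ge-\de_{j+1}.
\]
Inequality \eqref{eq:short}, with $j+1$ in place of $j$, extends this to all
$h$. This completes the induction.

For the upper bound, choose $h'\ge0$ such that $p^j$ divides $h+h'$. Then
\[
\la_j(h+h')\ge w_{b,j}(B_{h+h'})\ge w_{b+h,j}(B_{h'})+w_{b,j}(B_h)
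\ge\la_jh'-\de_j+w_{b,j}(B_h).\qedhere
\]
\end{proof}

The argument for the rationality of $\la$ is a $p$-adic counterpart of the
quantisation of the acceleration of analytic cocycles, due to Avila
\cite{Avil}.

Summing \eqref{eq:incr}, we find that $0\le\la-\la_j\le dp^{-j}$. Hence
\begin{equation}\label{eq:point}
v\big(B_h(\tau)\big)\ge w_{\tau,j}(B_h)\ge\la h-\de_j-d
\qquad\text{for $\tau\in\Z_p$ and $h\le p^j$}.
\end{equation}
Thus $v(B_h(\tau))\ge\la h-O(\log h)$, uniformly in $\tau$. For scalar
polynomials with integer coefficients there is a matching upper bound.

\begin{lemma}\label{lem:scalar}
Let $c\in\Z[t]$ have degree at most $d$ and no zero at a non-negative integer.
Let $0\le n\le L\le p^j$, and suppose that $\vert c(i)\vert<p^j$ for $0\le i<L$.
Then
\[
\big\vert v\big(c_{L-n}(n)\big)-\la(c)(L-n)\big\vert\le w(c)+d(j+1).
\]
\end{lemma}

\begin{proof}
For $0\le i<L$ we have $v(c(i))<j$ and $c(i+p^jt)\equiv c(i)$ modulo $p^j$, so
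that $w_{i,j}(c)=v(c(i))$. By multiplicativity,
$v(c_{L-n}(n))=w_{n,j}(c_{L-n})$. Now use \eqref{eq:main} with $r=1$, together
with $0\le\la-\la_j\le dp^{-j}$.
\end{proof}

One may always take $j=O(\log L)$ here.

\section{The $p$-adic growth rate of a recurrence}\label{sec:rate}

We return to the system \eqref{eq:sys}. Its transition matrices and its
fundamental matrix are
\[
T(n,L)=\frac{B_{L-n}(n)}{c_{L-n}(n)},\qquad U_n=T(0,n),
\]
so that $u_L=T(n,L)u_n$ for every solution. We call the rational number
$\mu=\la(B)-\la(c)$ the \emph{rate} of the system at $p$.

\begin{theorem}\label{thm:rate}
For every system \eqref{eq:sys} and every prime $p$ we have
\begin{equation}\label{eq:lower}
v\big(T(n,L)\big)\ge\mu(L-n)-O(\log L),\qquad 0\le n\le L,\ L\ge2,
\end{equation}
and
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{v(U_n)}n=\mu.
\end{equation}
In particular, the system is tame at $p$ if, and only if, $\mu\ge0$. In that
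case the power of $p$ in the denominators of any rational solution is bounded
by a polynomial in $n$.
\end{theorem}

For \eqref{eq:liminf} we have to pass from Gau\ss{} valuations to values at one
given point. We do this with an ultrametric form of the avalanche principle of
Goldstein and Schlag \cite{GoSc}. As usual, $\La^sY$ is the matrix of the
$s\times s$ minors of $Y$, and $\La^0Y=1$. If $s$ exceeds the size of $Y$, then
$\La^sY$ is zero and has valuation $+\infty$.

\begin{lemma}\label{lem:aval}
For square matrices $X,Y,Z$ of the same size over $\Q_p$ we have
\[
v(XY)+v(YZ)\ge\min\big\{v(XYZ)+v(Y),\ v(X)+v(Z)+v(\La^2Y)\big\}.
\]
\end{lemma}

\begin{proof}
This follows from the identity
\[
(XY)_{ik}(YZ)_{lm}=(XYZ)_{im}Y_{lk}
+\sum_{a,b}X_{ia}\,(Y_{ak}Y_{lb}-Y_{ab}Y_{lk})\,Z_{bm}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The bound \eqref{eq:lower} follows from \eqref{eq:point} and
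Lemma~\ref{lem:scalar}. In view of these, it remains to prove that
$\liminf_Lv(B_L(0))/L\le\la(B)$.

We first pass to an exterior power whose products are nearly of rank one. Since
$(\La^sB)_h=\La^s(B_h)$, we have $\la(\La^sB)\ge s\la(B)$ for $0\le s\le r$. Let
$s\geq1$ be the largest index for which equality holds, and put $A=\La^sB$ and
$\al=\la(A)=s\la(B)$. As $v(A_L(0))\ge s\,v(B_L(0))$, it suffices to show that
$\liminf_Lv(A_L(0))/L\le\al$. If $s<r$, then
\[
\ga=\la(\La^{s-1}B)+\la(\La^{s+1}B)-2\al
\]
is positive, by the choice of $s$. The Smith normal form shows that
$v(\La^2\La^sY)=v(\La^{s-1}Y)+v(\La^{s+1}Y)$ for $Y\in GL_r(\Q_p)$. So
\eqref{eq:point} gives
\begin{equation}\label{eq:gap}
v\big(\La^2A_h(n)\big)\ge(2\al+\ga)h-O(\log h),
\end{equation}
uniformly in $n\ge0$. If $s=r$, then $A$ is a scalar and \eqref{eq:gap} holds
with $\ga=1$.

Next we find a long run of blocks in which neighbours do not cancel. Fix an
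integer $R\ge2$ and let $h=p^j$. Implied constants may depend on $R$, but not on
$j$. Put $\zeta=2sd$, so that $\deg A_{2h}\le\zeta h$. By Lemma~\ref{lem:zeros}
there is an integer $b$ with $0\le b<h$ such that $P(t)=A_{2h}(b+ht)$ satisfies
$z(P)\le\zeta$. By Proposition~\ref{prop:main}, $w(P)\le2\al h$.
Lemma~\ref{lem:points} shows that
\[
v(P(m))\le2\al h+\zeta\log_pR^{\zeta+1}
\]
for all but at most $\zeta$ integers $m$ with $1\le m<R^{\zeta+1}$. Hence there
is $m_1\in\{1,R,\dots,R^\zeta\}$ such that no exception lies in the range
$m_1\le m<Rm_1$. Write $Y_m=A_h(b+hm)$, so that $P(m)=Y_{m+1}Y_m$. By
\eqref{eq:point} and \eqref{eq:gap} there is a number $\theta=O(j)$ such that
\begin{align*}
v(Y_{m+1}Y_m)&\le2\al h+\theta&&\text{for }m_1\le m<Rm_1,\\
v(Y_m)\ge\al h-\theta,\quad v(\La^2Y_m)&\ge(2\al+\ga)h-\theta&&\text{for all }m\ge0.
\end{align*}
We take $j$ so large that $\ga h>5\theta$.

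Let $\Pi_m=Y_m\cdots Y_{m_1}$, with $\Pi_{m_1-1}$ the identity. We claim that
\begin{equation}\label{eq:step}
v(\Pi_m)-v(\Pi_{m-1})\le\al h+2\theta,\qquad m_1\le m<Rm_1.
\end{equation}
For $m=m_1$ this follows from $v(Y_m)\le v(Y_{m+1}Y_m)-v(Y_{m+1})$. Suppose that
it holds for $m$, and apply Lemma~\ref{lem:aval} to $X=Y_{m+1}$, $Y=Y_m$ and
$Z=\Pi_{m-1}$. The left-hand side is at most $3\al h+3\theta+v(Z)$. The second
term in the minimum is at least $(3\al+\ga)h-2\theta+v(Z)$, which is larger. So
the first term is at most the left-hand side, and
\[
v(\Pi_{m+1})-v(\Pi_m)\le v(Y_{m+1}Y_m)-v(Y_m)\le\al h+2\theta.
\]
This proves \eqref{eq:step}.

Finally, put $n=b+hm_1$ and $L=b+hRm_1$, so that $n\le2L/R$. Summing
\eqref{eq:step}, we obtain $v(A_{L-n}(n))\le(\al+2\theta/h)L$. Since
$A_{L-n}(n)=A_L(0)A_n(0)^{-1}$ and $A_n(0)$ is integral,
\[
v\big(A_L(0)\big)\le v\big(A_{L-n}(n)\big)+v\big(\det A_n(0)\big).
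\]
By Lemma~\ref{lem:scalar}, the last term is at most $Cn$, with $C$ independent of
$R$ and $j$. Letting $j\to\infty$, we get $\liminf_Lv(A_L(0))/L\le\al+2C/R$. As
$R$ is arbitrary, the theorem follows.
\end{proof}

\section{The method}\label{sec:method}

We now analyse the iteration \eqref{eq:iter}. Let $H\ge2$ bound the absolute
values of the coefficients of $B$ and $c$. Running times are counted in bit
operations.

\begin{theorem}\label{thm:alg}
There is an algorithm with the following properties. Its input consists of a
system \eqref{eq:sys}, a prime $p$, and integers $0\le n\le L$ and $K\ge1$, where
$L\ge2$. It computes an integer $W$, and the reduction modulo $p^K$ of a matrix
$X$ over $\Z_p$, such that
\[
T(n,L)=p^WX\qquad\text{and}\qquad W\ge\mu(L-n)-E.
\]
Here $E$ is bounded by an explicit polynomial in $p$, $r$, $d$, $\log H$ and
$\log L$, and the running time is polynomial in these quantities and in $K$. For
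a fixed system and a fixed prime, $E=O(\log^2L)$.
\end{theorem}

\begin{proof}
Let $J$ be the least integer with $p^J>L$, and put $\de=\de_J+d$. The number
$w(\det B)$, and hence $\de$, can be computed in polynomial time and is
polynomially bounded.

The matrices in \eqref{eq:iter} are $G_j(t)=B_{p^j}(p^jt)$. Put $w_j=w(G_j)$ and
$\hG_j=p^{-w_j}G_j$. Then
\begin{equation}\label{eq:norm}
\hG_j(pt+p-1)\cdots\hG_j(pt)=p^{\kappa_j}\,\hG_{j+1}(t),\qquad
\kappa_j=w_{j+1}-pw_j\ge0.
\end{equation}
Proposition~\ref{prop:main} gives $\la_jp^j-\de_j\le w_j\le\la_jp^j$. For $j<J$
it follows that
\begin{equation}\label{eq:loss}
\kappa_j\le d+p\de_j\le p\de\qquad\text{and}\qquad w_j\ge\la(B)p^j-\de.
\end{equation}

The algorithm starts from $\hG_0$ modulo $p^{K_0}$, where $K_0=K+pJ\de$. Suppose
that $w_j$ is known, and that $\hG_j$ is known modulo $p^{K_j}$, where $j<J-1$
and $K_j\ge K+p(J-j)\de$. We compute the left-hand side of \eqref{eq:norm} modulo
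$p^{K_j}$. All factors and partial products are polynomials in $pt$ with
integral coefficients, so that their reductions have degree less than $K_j$.
Since $\kappa_j<K_j$, the result reveals $\kappa_j$. This gives $w_{j+1}$, and
it gives $\hG_{j+1}$ modulo $p^{K_{j+1}}$, where $K_{j+1}=K_j-\kappa_j$. In this
way we find $w_j$, and $\hG_j$ modulo $p^K$, for all $j<J$. We have used fewer
than $pJ$ substitutions and matrix products, on polynomials of degree at most
$\max(d,K_0)$ with coefficients of at most $K_0$ digits. The integers $w_j$ are
at most $\la(B)p^j\le\de p^j$, and so they have polynomially many digits.

The interval $[n,L)$ is a disjoint union of at most $2pJ$ intervals of the form
$[p^jm,p^j(m+1))$ with $j<J$. The product of the matrices $B(i)$ over such an
interval is $p^{w_j}\hG_j(m)$. Multiplying these products in order, we obtain
\[
B_{L-n}(n)=p^{W_B}X_B,
\]
where $X_B$ is integral and known modulo $p^K$. By \eqref{eq:loss},
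$W_B\ge\la(B)(L-n)-2pJ\de$.

We apply the same procedure to $c$, and find $c_{L-n}(n)=p^{W_c}x$ with $W_c$
bounded below in the same way. By Lemma~\ref{lem:scalar},
$v(c_{L-n}(n))\le\la(c)(L-n)+\de'$, where $\de'$ is explicit and polynomially
bounded. Hence $v(x)$ also has an explicit polynomial bound. If we increase the
precision for $c$ by this bound, we obtain the exact valuation of $c_{L-n}(n)$,
and its unit part modulo $p^K$. We divide $X_B$ by this unit, and we put
$W=W_B-v(c_{L-n}(n))$. The theorem holds with $E=2pJ\de+\de'$.
\end{proof}

Taking $n=0$, $L=N$ and $K=k+E$, we obtain $U_N$ modulo
$p^{\lfloor\mu N\rfloor+k}$, for every system. By \eqref{eq:liminf}, no larger
number can take the place of $\mu$ as the common scale of the entries. If the
system is tame, then $\mu\ge0$ by Theorem~\ref{thm:rate}, and we arrive at the
result announced in the introduction.

\begin{corollary}\label{cor:tame}
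If \eqref{eq:sys} is tame at $p$ and $u_0\in\Z^r$, then $u_N$ can be computed
modulo $p^k\Z_p^r$ in time polynomial in $p$, $k$, $\log N$, $r$, $d$, $\log H$
and the number of digits of $u_0$.
\end{corollary}

\begin{remark}
For a fixed system and a fixed prime, the working precision is
$O(k+\log^2N)$. With fast arithmetic, the cost is $(k+\log^2N)^2\log N$, up to
factors that are polylogarithmic in this quantity. A composite modulus is
handled by the Chinese remainder theorem, if the system is tame at its prime
divisors.
\end{remark}

\section{Sample applications}\label{sec:ex}

A first-order recurrence with a non-zero integer solution is tame at every
prime. So is the recurrence
\[
(n+2)^3A_{n+2}=(34n^3+153n^2+231n+117)A_{n+1}-(n+1)^3A_n
\]
for the Ap\'ery numbers $A_n=\sum_i\binom ni^2\binom{n+i}i^2$, because it has a
second solution whose denominators divide $2\operatorname{lcm}(1,\dots,n)^3$
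(see \cite{Poor}). Tameness is preserved by direct sums and tensor products of
systems, and by adjoining a coordinate that records partial sums. Therefore
Corollary~\ref{cor:tame} applies to sums, termwise products and partial sums of
such sequences.

This already leads beyond automatic sequences. Define
\begin{equation}\label{eq:nonauto}
(n+1)a_{n+1}=(2n+1)(n^3+n^2+n+2)\,a_n,\qquad a_0=1.
\end{equation}

\begin{proposition}
The numbers $a_n$ are integers. Neither $(a_n)$ nor the sequence of the sums
$\sum_{n<N}a_nA_n$ is $2$-automatic modulo $2$.
\end{proposition}

\begin{proof}
We have $\prod_{i<n}(2i+1)/n!=2^{-n}\binom{2n}n$, so $a_n$ is integral at the odd
primes. By Hensel's lemma, $t^3+t^2+t+2=(t-\al)q(t)$ over $\Z_2$, where
$q(t)\equiv t^2+t+1$ modulo $2$ takes only odd values. Hence $a_n$ is a $2$-adic
unit times $\binom\al n$, and it is an integer. By Lucas' theorem, $a_{2^j}$ is
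congruent modulo $2$ to the $j$-th digit of $\al$. The cubic has no rational
root, so these digits are not eventually periodic. They would be if $(a_n)$ were
$2$-automatic modulo $2$. Finally, $A_n$ is odd, since
$\binom ni\binom{n+i}i=\binom{n+i}{2i}\binom{2i}i$ is even for $i\ge1$. So the
differences of consecutive sums are congruent to the numbers $a_n$, and the sums
are not automatic either.
\end{proof}

By Christol's theorem \cite{CKMR}, the generating function of these sums is
transcendental modulo $2$. In particular it is not a polynomial in
$\sum_nz^{2^n}$ of the kind considered in \cite{KKM}. Nevertheless,
Corollary~\ref{cor:tame} computes the $N$-th sum modulo any prime power.

Theorem~\ref{thm:alg} is also of use when the terms are highly divisible by $p$.
The numbers $I_n=\vert\operatorname{Hom}(C_2,S_n)\vert$ satisfy
$I_{n+2}=I_{n+1}+(n+1)I_n$, so that $c=1$ and
$B(t)=\left(\begin{smallmatrix}0&1\\t+1&1\end{smallmatrix}\right)$. Modulo $2$ we
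have $B(2t+1)B(2t)\equiv\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$,
a matrix whose square vanishes. Hence $\mu\ge1/4$ at $p=2$. It is known that
$v(I_n)=n/4+O(1)$ (see \cite{Ochi}), and so $\mu=1/4$. Thus the method gives the
odd part of $I_N$ modulo $2^k$ in time polynomial in $k$ and $\log N$.

\section{A variation: recurrences that are not tame}\label{sec:var}

If $\mu<0$, an integer solution is exponentially smaller, $p$-adically, than the
fundamental matrix, and the leading digits of $U_N$ do not determine it. We
recover it from its initial values together with its integrality at a later
index. This is the idea of Olver's boundary value method for recessive solutions
\cite{Olve}. In this section the system and the prime are fixed.

Let $e_1(n)\le\dots\le e_r(n)$ be the valuations of the elementary divisors of
$U_n$, so that $v(\La^sU_n)=e_1(n)+\dots+e_s(n)$. The matrices $\La^sT(n,L)$ are
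the transition matrices of the system formed from $\La^sB$ and $c^s$. We denote
its rate by $\si_s$; thus $\si_0=0$ and $\si_1=\mu$. We say that \eqref{eq:sys}
is \emph{regular at $p$} if there is a constant $C$ such that each $e_i(n)$ is a
constant multiple of $n$ up to an error $O(\log^Cn)$. By \eqref{eq:liminf}, this
means that
\begin{equation}\label{eq:reg}
v(\La^sU_n)=\si_sn+O(\log^Cn),\qquad1\le s\le r.
\end{equation}

\begin{lemma}\label{lem:cramer}
Let $(u_n)$ be a solution in $\Z^r$, and let $1\le s\le r$ and $0\le N\le L$.
Put $T=U_N$ and $T'=T(N,L)$, and let $D$ be a non-zero $s\times s$ minor of
$U_L$. Then each coordinate of $u_N$ has the form $(Y+Y')/D$, where
\[
v(Y')\ge v(\La^{s-1}T')+v(\La^sT),
\]
and where $Y$ is an explicit signed sum of products of a coordinate of $u_0$, an
entry of $\La^sT'$, and an entry of $\La^{s+1}T$. If $s=r$, then $Y=0$.
\end{lemma}

\begin{proof}
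Let $D$ have row set $I$ and column set $I'$, and consider the $l$-th coordinate.
Let $\mathcal R$ consist of the rows of $T'$ indexed by $I$, followed by the
$l$-th unit row. Let $\mathcal C$ consist of the unit columns indexed by $I'$,
followed by $u_0$. Then
\[
\mathcal RT\mathcal C=\begin{pmatrix}(U_L)_{I,I'}&(u_L)_I\\ T_{l,I'}&(u_N)_l\end{pmatrix}.
\]
Let $Y$ be the determinant of this matrix. It has the stated form by the
Cauchy--Binet formula. Expansion along the last column gives $Y=D(u_N)_l-Y'$,
where $Y'$ is a sum of coordinates of $u_L$ multiplied by cofactors. By the
Cauchy--Binet formula again, each cofactor is a signed sum of products of an
entry of $\La^{s-1}T'$ and an entry of $\La^sT$. Since $u_L$ is integral, the
bound on $v(Y')$ follows.
\end{proof}

\begin{theorem}\label{thm:reg}
Suppose that \eqref{eq:sys} is regular at $p$, and let $(u_n)$ be a solution in
$\Z^r$. Then $u_N$ can be computed modulo $p^k$ in time polynomial in $k$ and
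$\log N$.
\end{theorem}

\begin{proof}
Let $s$ be the least index at which $\si_0,\dots,\si_r$ attains its minimum. If
$s=0$, the system is tame and Corollary~\ref{cor:tame} applies. So let $s\ge1$.
Then $\eta=\si_{s-1}-\si_s$ is positive, and $\si_{s+1}\ge\si_s$ if $s<r$.

Put $L=2N+C_1k$, where $C_1$ is a large integer constant. Let $D$ be an entry of
$\La^sU_L$ of least valuation. By \eqref{eq:reg}, $v(D)\le\si_sL+\Delta$, where
$\Delta$ is a fixed multiple of $\log^CL$. In Lemma~\ref{lem:cramer}, the bound
\eqref{eq:lower} for the exterior powers gives
\begin{align*}
v(Y'/D)&\ge\si_{s-1}(L-N)+\si_sN-\si_sL-\Delta-O(\log L)\\
&=\eta(L-N)-\Delta-O(\log L).
\end{align*}
Since $L-N\ge L/2\ge C_1k/2$, this is at least $k$ if $C_1$ is large enough.
Hence $Y/D$ lies in $\Z_p$ and is congruent to the required coordinate modulo
$p^k$. It therefore suffices to know $Y$ and $D$ modulo $p^{v(D)+k}$.

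We apply Theorem~\ref{thm:alg} to $\La^sU_L$, to $\La^sT'$ and, if $s<r$, to
$\La^{s+1}T$. Let $E=O(\log^2L)$ be valid for all three, and take
$K\geq k+\Delta+2E$. The entries of $\La^sU_L$ are then known up to an error of
valuation at least $\si_sL-E+K\ge v(D)+k$. This allows us to select $D$, and it
gives $D$ to the required precision. The number $Y$ is zero if $s=r$. Otherwise
it is known up to an error of valuation at least
\[
\si_s(L-N)+\si_{s+1}N-2E+K\ge\si_sL+\Delta+k\ge v(D)+k.
\]
All powers of $p$ are kept as exponents, and $K$ can be taken polynomial in $k$
and $\log N$. So the running time is as claimed.
\end{proof}

For three-term recurrences we can replace regularity by a condition on the given
sequence alone.

\begin{corollary}\label{cor:three}
Let $(a_n)$ be a sequence of integers which satisfies
\[
q_2(n)a_{n+2}+q_1(n)a_{n+1}+q_0(n)a_n=0,
\]
where $q_0,q_1,q_2\in\Z[t]$ and $q_0q_2\ne0$. Suppose that
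$v(\gcd(a_n,a_{n+1}))=o(n)$. Then $a_N$ can be computed modulo $p^k$ in time
polynomial in $k$ and $\log N$.
\end{corollary}

\begin{proof}
After a shift of the index, $u_n=(a_n,a_{n+1})^t$ is a non-zero solution of a
system \eqref{eq:sys} with $r=2$. By Lemma~\ref{lem:scalar},
$v(\det U_n)=\si_2n+O(\log n)$. For one of the two columns $b_n$ of $U_n$, the
determinant $\det(u_n,b_n)$ is a fixed non-zero multiple of $\det U_n$. As $u_n$
is integral,
\begin{equation}\label{eq:wronski}
v(U_n)\le v(b_n)\le v\big(\det(u_n,b_n)\big)=\si_2n+O(\log n).
\end{equation}
Hence $\si_1\le\si_2$. If $\si_1=\si_2$, then \eqref{eq:lower} and
\eqref{eq:wronski} show that the system is regular. If $\si_1\ge0$, it is tame.
In both cases we are done.

Suppose that $\si_1<\min(0,\si_2)$. By \eqref{eq:liminf}, we may let $L$ run
through a sequence along which $v(U_L)=\si_1L+o(L)$. We apply
Lemma~\ref{lem:cramer} with $s=1$, $N=\lfloor L/2\rfloor$ and $v(D)=v(U_L)$.
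Together with \eqref{eq:lower}, it gives
\[
v(u_N)\ge\min\big\{(\si_2-\si_1)N,\ -\si_1(L-N)\big\}-o(L).
\]
This contradicts the hypothesis $v(u_N)=o(N)$.
\end{proof}

Regular systems that are not tame do occur in enumeration. Let
$y=\sum_na_nx^n$ be the solution of $y=x+y^2+y^3$ without constant term. Its
coefficients count dissections of polygons into triangles and quadrilaterals.
All three roots of this cubic satisfy
\[
(27x^2+22x-5)y''+(27x+11)y'-3y=1,
\]
which for $n\ge3$ translates into
\[
5n(n-1)a_n=11(n-1)(2n-3)a_{n-1}+3(3n-5)(3n-7)a_{n-2}.
\]
At $p=5$ the coefficients show that $\si_2=-1$. The difference of the other two
roots is a constant multiple of $(1-(2y+3y^2)/5)^{1/2}$. The coefficients of this
series form a second, independent solution, with valuations at least $-n$. Hence
$\si_1\ge-1$, and \eqref{eq:wronski} shows that $\si_1=-1$ and that the system is
regular.

\section{The regularity hypothesis}\label{sec:last}

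By \eqref{eq:lower}, one of the two inequalities contained in \eqref{eq:reg}
always holds. We close by showing that the other one holds for almost every
translate of a system. The next result applies to each exterior power of $B$.

\begin{proposition}
Let $B$ be as in Section~\ref{sec:prod}. For Haar-almost all $\tau\in\Z_p$ we
have $v(B_h(\tau))=\la(B)h+O(\log^2h)$ as $h\to\infty$.
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:point}. Let $h\ge2$ and $j=\lceil\log_ph\rceil$. By
Proposition~\ref{prop:main}, both $w_{b,j-1}(B_h)$ and $w_{b,j}(B_h)$ equal
$\la(B)h+O(j)$, uniformly in $b$. By Lemma~\ref{lem:zeros}, there is therefore an
integer $\zeta=O(j)$ with $z_{b,j}(B_h)\le\zeta$ for all $b$. By
Lemma~\ref{lem:points}, the elements $t\in\Z_p$ with
\[
v\big(B_h(b+p^jt)\big)>w_{b,j}(B_h)+2j\zeta
\]
lie in at most $\zeta$ residue classes modulo $p^{2j}$. So the upper bound fails
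for this $h$ on a set of measure at most $\zeta p^{-2j}=O(h^{-2}\log h)$. The
Borel--Cantelli lemma completes the proof.
\end{proof}

A proof for a given point must use the arithmetic nature of the coefficients.
Indeed, for $B(t)=t-\al$ with $\al\in\Z_p$, the bound \eqref{eq:point} gives
$v(B_{n+1}(0))\ge\la(B)n+v(n-\al)-O(\log n)$. So regularity fails if $\al$ is
approximated too well by positive integers. For scalar polynomials over $\Z$,
Lemma~\ref{lem:scalar} excludes this. For matrices we know of no substitute for
that lemma, but we expect the same outcome.

\begin{conjecture}
Every system \eqref{eq:sys} is regular at every prime.
\end{conjecture}

By Theorem~\ref{thm:reg}, the conjecture would imply that the $N$-th term of
every P-recursive sequence of integers can be computed modulo any fixed integer
in time polynomial in $\log N$.

\begin{thebibliography}{99}

\bibitem{AmMM} T. Amdeberhan, L. A. Medina and V. H. Moll, Asymptotic valuations
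of sequences satisfying first order recurrences, \emph{Proc. Amer. Math. Soc.}
\textbf{137} (2009), 885--890.

\bibitem{Avil} A. Avila, Global theory of one-frequency Schr\"odinger operators,
\emph{Acta Math.} \textbf{215} (2015), 1--54.

\bibitem{Beuk} F. Beukers, $p$-linear schemes for sequences modulo $p^r$,
\emph{Indag. Math.} \textbf{35} (2024).

\bibitem{BoCD} A. Bostan, G. Christol and P. Dumas, Fast computation of the
$N$th term of an algebraic series over a finite prime field, \emph{Proc. ISSAC
2016}, ACM, 119--126.

\bibitem{BoGS} A. Bostan, P. Gaudry and \'E. Schost, Linear recurrences with
polynomial coefficients and application to integer factorization and
Cartier--Manin operator, \emph{SIAM J. Comput.} \textbf{36} (2007), 1777--1806.

\bibitem{CaFu} X. Caruso and F. F\"urnsinn, Algorithms for algebraic and
arithmetic attributes of hypergeometric functions, arXiv:2601.16105.

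\bibitem{CaFV} X. Caruso, F. F\"urnsinn and D. Vargas-Montoya, Galois groups of
reductions modulo $p$ of $D$-finite series, arXiv:2504.09429.

\bibitem{Chri} G. Christol, Globally bounded solutions of differential
equations, in: \emph{Analytic Number Theory}, Lecture Notes in Math. 1434,
Springer, 1990, 45--64.

\bibitem{CKMR} G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy, Suites
alg\'ebriques, automates et substitutions, \emph{Bull. Soc. Math. France}
\textbf{108} (1980), 401--419.

\bibitem{ChCh} D. V. Chudnovsky and G. V. Chudnovsky, Approximations and complex
multiplication according to Ramanujan, in: \emph{Ramanujan Revisited}, Academic
Press, 1988, 375--472.

\bibitem{DeLi} J. Denef and L. Lipshitz, Algebraic power series and diagonals,
\emph{J. Number Theory} \textbf{26} (1987), 46--67.

\bibitem{DwRo} B. Dwork and P. Robba, Effective $p$-adic bounds for solutions of
homogeneous linear differential equations, \emph{Trans. Amer. Math. Soc.}
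\textbf{259} (1980), 559--577.

\bibitem{GoSc} M. Goldstein and W. Schlag, H\"older continuity of the integrated
density of states for quasi-periodic Schr\"odinger equations and averages of
shifts of subharmonic functions, \emph{Ann. of Math.} \textbf{154} (2001),
155--203.

\bibitem{Gran} A. Granville, Arithmetic properties of binomial coefficients I:
Binomial coefficients modulo prime powers, in: \emph{Organic Mathematics}, CMS
Conf. Proc. 20, Amer. Math. Soc., 1997, 253--276.

\bibitem{KKM} M. Kauers, C. Krattenthaler and T. W. M\"uller, A method for
determining the mod-$2^k$ behaviour of recursive sequences, with applications to
subgroup counting, \emph{Electron. J. Combin.} \textbf{18}(2) (2012), P37.

\bibitem{Kedl} K. S. Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge
University Press, 2010.

\bibitem{Ochi} H. Ochiai, A $p$-adic property of the Taylor series of
$\exp(x+x^p/p)$, \emph{Hokkaido Math. J.} \textbf{28} (1999), 71--85.

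\bibitem{Olve} F. W. J. Olver, Numerical solution of second-order linear
difference equations, \emph{J. Res. Nat. Bur. Standards} \textbf{71B} (1967),
111--129.

\bibitem{Poor} A. van der Poorten, A proof that Euler missed, \emph{Math.
Intelligencer} \textbf{1} (1979), 195--203.

\bibitem{RoYa} E. Rowland and R. Yassawi, Automatic congruences for diagonals of
rational functions, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{27} (2015),
245--288.

\bibitem{RoZe} E. Rowland and D. Zeilberger, A case study in meta-automation:
automatic generation of congruence automata for combinatorial sequences,
\emph{J. Difference Equ. Appl.} \textbf{20} (2014), 973--988.

\bibitem{Shve} A. Shvets, Linear-exponent bounds for the automatic complexity of
rational diagonals modulo prime powers, arXiv:2611.01481.

\bibitem{Varg} D. Vargas-Montoya, Alg\'ebricit\'e modulo $p$, s\'eries
hyperg\'eom\'etriques et structures de Frobenius fortes, \emph{Bull. Soc. Math.
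France} \textbf{149} (2021), 439--477.

\end{thebibliography}

\end{document}
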